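\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\RE}{Re}

\title{Braid Groups of Sparse Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1990 Libgober asked for the fundamental group of the space of square-free univariate polynomials with a prescribed support, and whether this space is aspherical. The answers were known for trinomials and for the full support. We show that for supports with at least five elements the fundamental group depends only on the degree and on two greatest common divisors. The braid monodromy identifies it with the braid group of the punctured plane exactly when both divisors equal one. This fails for four terms. For supports with at least six elements we settle the question of asphericity: the space is aspherical if and only if the support consists of one endpoint and a full congruence class.
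\end{abstract}

\maketitle

\section{Introduction}

The space of monic complex polynomials of degree $d$ without multiple roots is a classical object of topology. It is aspherical, and its fundamental group is Artin's braid group \cite{Arnold,FN}. Far less is known once the monomials are prescribed. Fix a \emph{support} $A$ with
\[
 \{0,d\}\subseteq A\subseteq\{0,\dots,d\},\qquad \gcd A=1 .
\]
Any other support reduces to such a set by a shift and a monomial substitution. Let $\cC_A$ be the space of polynomials $\sum_{a\in A}c_az^a$ with $d$ distinct roots in $\C^*$, taken up to a scalar. Following the roots along a loop defines the \emph{braid monodromy}
\[
 \mu_A\colon G_A:=\pi_1(\cC_A)\longrightarrow B_d^*,
\]
where $B_d^*$ is the braid group of $d$ points in $\C^*$.

Theobald and de Wolff \cite{TdW} described the topology of the space of trinomials, including its discriminant, and closed by asking about general supports. For the discriminant, the basic questions go back to Libgober \cite{Libgober}; see \cite[Section 1.1]{EL}.
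\begin{enumerate}
\item[(A)] What is the group $G_A$? In particular, is a loop in $\cC_A$ determined up to homotopy by the braid of its roots?
\item[(B)] For which $A$ is $\cC_A$ aspherical?
\end{enumerate}

Our answers depend on the two coprime integers
\[
 e_0=\gcd\{d-a: a\in A\setminus\{0\}\},\qquad e_\infty=\gcd(A\setminus\{d\}).
\]
The largest support with the same $d,e_0,e_\infty$ is the \emph{saturation}
\[
 \wh A=\{0,d\}\cup\{0<a<d:\ e_\infty\mid a,\ \ e_0\mid d-a\}.
\]

Our main result says that for $\#A\ge5$ the inclusion $\cC_A\subseteq\cC_{\wh A}$ induces an isomorphism of fundamental groups, and that $\mu_A$ is an isomorphism if and only if $e_0=e_\infty=1$ (Theorem \ref{thm:main}). For instance, the four-dimensional space $\cC_{\{0,1,2,3,d\}}$ has fundamental group $B_d^*$ for every $d\ge4$. The bound five is sharp (Example \ref{exa:four}).

We then answer (B) for all supports with $\#A\ge6$. The space $\cC_A$ is aspherical if and only if $A$ or $d-A$ equals
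\begin{equation}\label{eq:class}
 \{0\}\cup\{1\le a\le d:\ a\equiv d \bmod e\}
\end{equation}
for some $e\ge1$ coprime to $d$ (Theorem \ref{thm:aspherical}).

The difficulty is that $\cC_A$ is a very special linear section of the configuration space. It is not transversal at infinity, and it can have strata of codimension two along which many double roots occur at once. We deal with the first problem by compactifying according to the norms of the roots. We deal with the second without classifying these strata: we follow each of them to a point where all its double roots become triple, and read off the missing relations there.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:classical} reviews earlier work. Section \ref{sec:local} studies the discriminant in codimension two. Section \ref{sec:global} proves the main theorems, and Section \ref{sec:final} lists the cases that remain open.

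\section{Preliminaries}\label{sec:prelim}

\subsection{Multiple roots}
Throughout, $k=\#A$, and $\C^A$ is the vector space of polynomials with exponents in $A$. The map $c_0/c_d\colon\cC_A\to\C^*$ is a fiber bundle, since the substitutions $z\mapsto\tau z$ permute its fibers. We write $Y_A$ for a fiber.

The operator $\theta=z\,\frac{d}{dz}$ acts on $\C^A$, and by transposition on the dual space. Let $\ev_z$ be evaluation at $z\in\C^*$. The forms $\ev_z,\theta\ev_z,\dots,\theta^{k-1}\ev_z$ are a basis of the dual space by Vandermonde. Since $\gcd A=1$, the forms $\ev_z$ and $\ev_{z'}$ are independent for $z\ne z'$.

Let $f\in\C^A$ satisfy $c_0c_d\neq0$. The \emph{local group} $\Gamma_A(f)$ is the fundamental group of the set of square-free polynomials in a small ball around $f$. It maps to $G_A$, and this map is well defined up to conjugation. Each multiple root $z$ of $f$ contributes a \emph{branch} of the discriminant. For a double root, the branch is smooth with tangent space $\ker\ev_z$. If the only multiple root is a triple root, then $\C^A$ unfolds it versally, and the braid of the three nearby roots identifies $\Gamma_A(f)$ with Artin's group $B_3$.

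We use the following criterion. Let $z_0$ be a root of $f$, and fix $c>0$.
\begin{equation}\label{eq:simple}
 \parbox{0.82\textwidth}{If $\phi\neq0$ is small and $|\phi(z_0)|\ge c\|\phi\|$, then the roots of $f+\phi$ near $z_0$ are simple.}
\end{equation}
Indeed, if $z_0$ has multiplicity $n$, then at these roots $|f'|$ has order $\|\phi\|^{1-1/n}$, whereas $|\phi'|=O(\|\phi\|)$.

\subsection{Norms of roots and a compactification}\label{sub:compact}
Let $M=(\C^*)^d/\C^*$ be the space of ordered tuples of roots up to scaling. For $0<b<d$, the monomials $\prod_{i\in S}z_i$ with $\#S=d-b$ define an injective map $\varphi_b$ from $M$ to a projective space. The equation $c_b=0$ is the pullback of the hyperplane on which the coordinates sum to zero.

All $\varphi_b$ extend to the permutohedral variety $\overline M$, a smooth projective toric compactification of $M$ \cite{LM}. Its strata correspond to the ordered partitions $(S_0,\dots,S_r)$ of the roots into groups of increasing order of magnitude. Near a point $\mathbf x$ of such a stratum there are local parameters $t_\nu,y_i$ with
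\[
 z_i=\frac{y_i}{t_1\cdots t_\nu}\quad(i\in S_\nu),\qquad \prod_{i\in S_\nu}y_i=1,
\]
and the boundary is $t_1\cdots t_r=0$. We call $j_\nu=\#S_0+\dots+\#S_{\nu-1}$, $1\le\nu\le r$, the \emph{breaks} of $\mathbf x$, and $f_\nu=\prod_{i\in S_\nu}(z-y_i)$ its \emph{limit polynomials}. Put $j_0=0$ and $j_{r+1}=d$. Inspecting the dominant terms of the elementary symmetric functions gives two facts.
\begin{enumerate}
\item If $b$ is a break, then $\varphi_b(\mathbf x)$ is a coordinate point.
\item If $j_\nu<b<j_{\nu+1}$, then $c_b$ divided by a monomial is a holomorphic function $\tilde c_b$ near $\mathbf x$. On the stratum it equals the coefficient of $z^{b-j_\nu}$ in $f_\nu$.
\end{enumerate}
Hence the $t_\nu$ and the $\tilde c_b$ are coordinates on the quotient of a neighborhood of $\mathbf x$ by the permutations of coincident $y_i$ within the groups $S_\nu$. We call this quotient the \emph{coefficient chart} at $\mathbf x$.

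Let $Z_A\subseteq\overline M$ be defined by $c_b=0$ for all $b\notin A$. All breaks of points of $Z_A$ lie in $A$, and $Z_A$ is a coordinate subspace in each coefficient chart. Let $D$ be the union of the boundary and the closures of the diagonals $z_i=z_j$, and write $Z^\circ=Z\setminus D$ for $Z\subseteq\overline M$. Then $Z_A^\circ$ is smooth of dimension $k-2$. The product $Z_A^\circ\times\C^*$ is the covering of $\cC_A$ obtained by ordering the roots.

\section{Classical results and recent developments}\label{sec:classical}

Question (A) belongs to the program of Dolgachev and Libgober \cite{DL} on complements of discriminants. For the full support, $\cC_A$ is the configuration space of $\C^*$, so it is a $K(B_d^*,1)$ \cite{FN}. Libgober \cite{Libgober} answered (A) and (B) for trinomials, where torus knots appear; see also \cite{TdW}. To our knowledge, the best result for general supports is the following.

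\begin{thm}[Esterov, Lang \cite{EL}]
The map $\mu_A$ is surjective.
\end{thm}

Their proof is tropical, and \cite{EL2} extends the method to coefficients that depend on parameters. They point out in \cite{EL} that Zariski's theorem on generic hyperplane sections does not apply to $\cC_A$. We will nevertheless reduce the problem to the following form of it.

\begin{thm}[{Goresky, MacPherson \cite[Part II, 1.2]{GM}}]\label{thm:GM}
Let $Z$ be a smooth connected variety of dimension at least three, and let $\varphi$ be a morphism with finite fibers from $Z$ to a projective space. For a general hyperplane $H$, the variety $\varphi^{-1}(H)$ is smooth and connected, and $\pi_1(\varphi^{-1}(H))\to\pi_1(Z)$ is an isomorphism.
\end{thm}

For the positive part of (B) we use injective metric spaces. They are contractible, and their closed balls and finite $\ell^\infty$-products are again injective. A poset is \emph{flag} if any three elements that pairwise have upper bounds have a common upper bound. If all maximal chains of a poset $L$ have length $n$, the \emph{$\ell^\infty$ orthoscheme metric} on its order complex $|L|$ identifies each maximal simplex with $\{1\ge t_1\ge\dots\ge t_n\ge0\}$ in the maximum norm.

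\begin{thm}[Haettel \cite{Haettel}, U.~Lang \cite{Lang}]\label{thm:inj}\
\begin{enumerate}
\item If such a poset $L$ is a finite flag meet-semilattice, then $|L|$ is injective.
\item A complete, simply connected length space in which all closed balls of some fixed positive radius are injective is injective.
\item The fixed set of a finite group of isometries of an injective space is nonempty and injective.
\end{enumerate}
\end{thm}

Parts (1) and (2) are from \cite{Haettel}, and part (3) is from \cite{Lang}.

\section{The Local Structure of the Parameter Space}\label{sec:local}

We first determine which multiple roots occur in codimension two. The following lemma says that a tangent line of a monomial space curve does not meet the curve again. It is due to Bolognesi and Pirola \cite{BP}; we give a short proof by norms.

\begin{lemma}\label{lem:tangent}
If $k\ge4$ and $z\ne z'$, then $\ev_z,\theta\ev_z,\ev_{z'}$ are linearly independent.
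\end{lemma}

\begin{proof}
Otherwise $w=z'/z$ satisfies $w^a=\alpha+\beta a$ for all $a\in A$ and some $\alpha,\beta\in\C$. If $|w|\ne1$, the function $a\mapsto|w|^{2a}-|\alpha+\beta a|^2$ has nonvanishing third derivative, hence at most three real zeros. So $|w|=1$. A line meets the unit circle at most twice, so $\beta=0$. Thus $w^a=1$ for all $a\in A$, and $w=1$.
\end{proof}

\begin{prop}\label{prop:strata}
Let $k\ge3$, and consider the polynomials in $\C^A$ with $c_0c_d\ne0$. Outside a subset of codimension two, such a polynomial has no multiple root other than at most one double root. If $k\geq4$, then outside a subset of codimension three the only further possibilities are:
\begin{enumerate}
\item one triple root and no other multiple root;
\item $m\ge2$ double roots $z_1,\dots,z_m$ and no other multiple root, where the $m$ branches are pairwise transversal and share a submanifold of codimension two.
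\end{enumerate}
In case (2) the span $V_0$ of the $\ev_{z_i}$ has dimension two. If $m\ge3$, then $V_1=V_0+\theta V_0$ has dimension three.
\end{prop}

\begin{proof}
Decompose the space into smooth irreducible pieces $\Sigma$, invariant under rescaling $f$ and $z$, on which the multiplicities are constant. The roots are locally holomorphic functions on $\Sigma$. Let $z_i$ be a root of multiplicity $n_i$. Differentiating $(\theta^jf)(z_i)=0$ shows that $\theta^j\ev_{z_i}$ annihilates the tangent space of $\Sigma$ for $j\le n_i-2$. These forms therefore span a space of dimension at most $\operatorname{codim}\Sigma$. With Lemma \ref{lem:tangent}, this proves everything except the last assertion.

Let $m\ge3$. If $z_2/z_1$ were not locally constant on $\Sigma$, then $(z_1,z_2)$ would sweep out an open subset of $(\C^*)^2$. A general secant of the nonplanar curve $z\mapsto[\ev_z]$ would then contain the third point $[\ev_{z_3}]$. This contradicts the trisecant lemma \cite[Chapter III]{ACGH}. So all ratios $z_i/z_1$ are locally constant. Fixing $z_1$ now cuts out of $\Sigma$ a submanifold of codimension three in $\C^A$ that lies in the annihilator $V_1^\perp$. Hence $\dim V_1\le3$, and Lemma \ref{lem:tangent} gives equality.
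\end{proof}

In case (2), $\Gamma_A(f)$ is the group of $m$ lines through the origin of $\C^2$. It is not abelian for $m\ge3$, whereas the local group for the full support is $\Z^m$. This happens, for example, when all exponents but one interior exponent are divisible by three. The next theorem shows that a fifth monomial removes the discrepancy.

\begin{thm}\label{thm:commute}
Let $k\ge5$, and let $f_*$ be as in Proposition \ref{prop:strata}(2). Then the image of $\Gamma_A(f_*)$ in $G_A$ is abelian.
\end{thm}

\begin{proof}
We may assume $m\ge3$. Let $\Lambda\subseteq V_1^\perp$ be the set of polynomials with $c_0c_d\neq0$ whose multiple roots are exactly the double roots $z_1,\dots,z_m$. It is Zariski open in $V_1^\perp$, hence connected. At each point of $\Lambda$ the $m$ branches are pairwise transversal and share the submanifold $\{f(\tau z):f\in\Lambda,\ \tau\approx1\}$ of codimension two. So the local groups at all points of $\Lambda$, and at their rescalings $f(\tau z)$, have conjugate images in $G_A$.

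\smallskip
\emph{Step 1: a polynomial with $m$ triple roots.}
Put $V_{j+1}=V_j+\theta V_j$. The operator $\theta$ maps $V_j/V_{j-1}$ onto $V_{j+1}/V_j$, and no proper subspace containing $\ev_{z_1}$ is $\theta$-invariant. Since $k\ge5$, we get $\dim V_2=4$ and $\dim V_3=5$.

Choose a basis $u,\ell$ of $V_0$ with $\theta u\in V_0$. For $1\le j\le3$ we then have $\theta^ju\in V_{j-1}$, and $\theta^j\ell$ spans $V_j/V_{j-1}$. By Lemma \ref{lem:tangent}, no $\ev_{z_i}$ is a multiple of $u$. Thus
\[
 \ell_i:=\ell-\xi_iu=\lambda_i\ev_{z_i}
\]
for some $\lambda_i\ne0$ and distinct $\xi_i$. After rescaling $u$ and renumbering, we have $\RE\xi_1<\dots<\RE\xi_m$.

The linear forms $c_0$ and $c_d$ are eigenvectors of $\theta$. Neither lies in $V_1$, since $V_1$ annihilates $f_*$. Neither lies in $V_2$, since it would then span $V_2/V_1$ and force $V_3=V_2$. So a general $f_0\in V_2^\perp$ has $c_0c_d\ne0$, and we can normalize it by $(\theta^3\ell)(f_0)=6$. Every $z_i$ is a triple root of $f_0$.

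Suppose that $f_0$ has a further multiple root $z_0$. By Bertini's theorem, $z_0$ is a base point of $V_2^\perp$, that is, $\ev_{z_0}\in V_2$. This form annihilates $\theta f_0\in V_1^\perp\setminus V_2^\perp$, so it lies in $V_1$. It does not lie in $V_0$, for then $z_0$ would be a multiple root of $f_*$. Thus
\begin{equation}\label{eq:extra}
 \ev_{z_0}\in V_1\setminus V_0 .
\end{equation}

\emph{Step 2: a model near $f_0$.}
Put $g_2=\theta^2f_0/6$ and $g_1=\theta^3f_0/6$, and choose $g_0$ with $\ell(g_0)=0$ and $u(g_0)=1$. Consider the family
\begin{equation}\label{eq:family}
 f=f_0+\eps^2\gamma_2g_2+\eps^3(\gamma_1g_1+\gamma_0g_0).
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:model}
 \eps^{-3}\lambda_if(z_ie^{\eps x})=x^3+\gamma_2x+\gamma_1-\xi_i\gamma_0+O(\eps).
\end{equation}
Since $g_2\in V_0^\perp\setminus V_1^\perp$, \eqref{eq:extra} gives $g_2(z_0)\ne0$. By \eqref{eq:simple}, the roots of $f$ near any further multiple root $z_0$ are simple if $\gamma_2\ne0$ and $\eps$ is small.

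Let $\Omega$ be the set of $(\gamma_2,\gamma_1,\gamma_0)$ for which $\gamma_2\ne0$ and all $m$ cubics in \eqref{eq:model} are square-free. For small $\eps$, the family \eqref{eq:family} maps any given compact subset of $\Omega$ into $\cC_A$. This defines a homomorphism $\pi_1(\Omega)\to G_A$. Up to conjugation it does not depend on $\eps$ or $g_0$, and it is not affected by adding terms of order $\eps^4$.

The polynomial $f_0+\eps\theta f_0$ lies in $V_1^\perp$, and
\[
 (f_0+\eps\theta f_0)(e^{-\eps}z)=f_0-3\eps^2g_2+2\eps^3g_1+O(\eps^4).
\]
By \eqref{eq:model} and \eqref{eq:simple}, this is a rescaling of a point of $\Lambda$. In the $(\gamma_1,\gamma_0)$-plane through it, the branches are smooth curves with a common point, and they converge to the lines $\gamma_1-2=\xi_i\gamma_0$. It therefore suffices to show that the local group of $\Omega$ at $(-3,2,0)$ has abelian image in $G_A$.

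\smallskip
\emph{Step 3: commutation relations.}
Put $\gamma_0=1$ and $\gamma_2=-3t^2$. The critical values of $x^3+\gamma_2x+\gamma_1$ are
\[
 X=\gamma_1-2t^3,\qquad X'=\gamma_1+2t^3 .
\]
Taking for $t$ the principal cube root of $(X'-X)/4$, we can move $X$ and $X'$ freely in $\C\setminus\{\xi_1,\dots,\xi_m\}$ as long as $\RE X<\RE X'$. Use the base point $(X,X')=(-R,R')$ with $R'\gg R\gg0$. Choose $\eta>0$ such that the numbers $\RE\xi_i$ differ by more than $10\eta$.

Let $\sigma_l\in G_A$ be the class of the following loop. The point $X$ travels to $\xi_l-2\eta$ within $\RE X\le\RE\xi_l-2\eta$, describes a thin straight lasso around $\xi_l$, and returns. Choose the paths so that $\sigma_1\cdots\sigma_l$ is represented by a simple loop around $\xi_1,\dots,\xi_l$. Define $\sigma_l'$ in the same way by moving $X'$ to $\xi_l+2\eta$ from the right. Put $F_l=\langle\sigma_1,\dots,\sigma_l\rangle$.

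The space $\Omega$ is invariant under scaling with weights $(2,3,3)$. Scaling by $(4/R')^{1/3}$ carries the disk $|X|\le R$, $X'=R'$ to a small disk near $(-3,2,0)$ that meets each branch once. Hence $F_m$ is the image of the local group in question, and
\begin{equation}\label{eq:central}
 \sigma_1\cdots\sigma_m\ \text{ is central in }F_m .
\end{equation}
Since $X$ and $X'$ move independently on opposite sides of a vertical line,
\begin{equation}\label{eq:commute}
 \sigma_l'\ \text{ centralizes }F_{l-1}.
\end{equation}

\emph{Step 4: the braid relation.}
We claim that
\begin{equation}\label{eq:braid}
 \sigma_l\sigma_l'\sigma_l=\sigma_l'\sigma_l\sigma_l' .
\end{equation}
Let $\mathbb D_t$ be the disk $\gamma_0=1$, $\gamma_2=-3t^2$, $|\gamma_1-\xi_l|\le3t^3$. By the independence of $X$ and $X'$, the pair $(\sigma_l,\sigma_l')$ is simultaneously conjugate to the pair of straight lassos in $\mathbb D_t$ around $\xi_l\pm2t^3$, where $t^3=\eta$. We shrink this disk to a point, with $\eps$ fixed.

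The forms $u,\ell_l,\theta\ell_l,\theta^2\ell_l$ are a basis of $V_2$. Choose $h$ with $u(h)=1$ that is annihilated by the other three, and take $g_0=h-\xi_lg_1$. On $\mathbb D_t$ the family becomes
\[
 f=f_0+\eps^3h-3\eps^2t^2g_2+\eps^3(\gamma_1-\xi_l)g_1 .
\]
By \eqref{eq:extra} and Lemma \ref{lem:tangent}, $h(z_0)\neq0$ for each further multiple root $z_0$ of $f_0$. Let $\eps$ tend to zero along a ray on which all numbers $\eps h(z_0)/g_2(z_0)$ are nonreal. Then the following statements hold for small $\eps$, uniformly for $0\le t^3\le\eta$.
\begin{itemize}
\item Near $z_0$ the roots of $f$ are simple by \eqref{eq:simple}. Indeed, $|(f-f_0)(z_0)|$ and $\|f-f_0\|$ both have order $|\eps|^2t^2+|\eps|^3$.
\item Near $z_i$, $i\ne l$, they are simple by \eqref{eq:model} and the choice of $\eta$.
\item Near $z_l$ we have, for $t>0$,
\[
 (\eps t)^{-3}\lambda_lf(z_le^{\eps tx})=x^3-3x+(\gamma_1-\xi_l)/t^3+O(\eps).
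\]
\end{itemize}
So the two lassos can be moved within $\cC_A$ into an arbitrarily small neighborhood of $f_0+\eps^3h$. The only multiple root of this polynomial is the triple root $z_l$. By the last formula, the lassos become the standard generators of its local group $B_3$. This proves \eqref{eq:braid}.

\smallskip
\emph{Step 5: conclusion.}
Suppose that $\sigma_1\cdots\sigma_l$ is central in $F_l$, which holds for $l=m$ by \eqref{eq:central}. Then $\sigma_l$ acts on $F_{l-1}$ by an inner automorphism. So $\sigma_l$ normalizes the centralizer $C$ of $F_{l-1}$ in $G_A$. By \eqref{eq:commute} and \eqref{eq:braid}, $C$ contains both $\sigma_l'$ and
\[
 \sigma_l\sigma_l'\sigma_l^{-1}=\sigma_l'^{-1}\sigma_l\sigma_l' .
\]
Hence $\sigma_l\in C$, and $\sigma_1\cdots\sigma_{l-1}$ is central in $F_{l-1}$. By descending induction each $\sigma_l$ centralizes $F_{l-1}$, so $F_m$ is abelian.
\end{proof}

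\section{The Topological Structure of the Parameter Space}\label{sec:global}

\subsection{The fundamental group}
We begin with a relative form of the theorem of Esterov and Lang.

\begin{lemma}\label{lem:onto}
If $k\geq3$ and $A\subseteq A'\subseteq\{0,\dots,d\}$, then $G_A\to G_{A'}$ is surjective. In particular, $Z_A^\circ$ is connected.
\end{lemma}

\begin{proof}
It suffices to compare $Y_A$ and $Y_{A'}$. Fix $a\in A\setminus\{0,d\}$. A polynomial $f$ has a multiple root if and only if $-c_a$ is one of the $d$ critical values of $z^{-a}f-c_a$ on $\C^*$. Since $c_0$ and $c_d$ are fixed, these values depend continuously on the other coefficients. So the discriminant is finite of degree $d$ over the space of the other coefficients. By Proposition \ref{prop:strata}, the $d$ values are distinct for a general choice of these coefficients in $\C^A$. By the Zariski--van Kampen theorem, loops in the corresponding $c_a$-line generate both $\pi_1(Y_A)$ and $\pi_1(Y_{A'})$. For the last assertion take $A'=\{0,\dots,d\}$ and note that $B_d^*$ surjects onto the symmetric group.
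\end{proof}

Now let $k\ge5$. Let $a'$ and $a''$ be the smallest and the largest element of $A\setminus\{0,d\}$. For each of the $k-4$ elements $b\in A$ with $a'<b<a''$, choose a general hyperplane $H_b$ in the target of $\varphi_b$. Define the projective surface
\[
 P=Z_A\cap\bigcap_b\varphi_b^{-1}(H_b).
\]
By Theorem \ref{thm:GM}, $\pi_1(P^\circ)\to\pi_1(Z_A^\circ)$ is an isomorphism. Using a different map $\varphi_b$ for each hyperplane keeps $P$ away from most of the boundary.

\begin{lemma}\label{lem:localpair}
Let $W$ be a small conical neighborhood of a point $\mathbf x\in P$. Then $W\cap Z_A^\circ$ and $W\cap Z_{\wh A}^\circ$ are connected. The map
\[
 \pi_1(W\cap Z_A^\circ)\to\pi_1(W\cap Z_{\wh A}^\circ)
\]
is surjective, and its kernel has trivial image in $\pi_1(Z_A^\circ)$.
\end{lemma}

\begin{proof}
We argue in the coefficient chart. In each case below, the local group for $A$ induces all permutations of the coincident roots. So the ordered coverings are connected, and the assertions pass to them. The surface $P$ misses any prescribed subvariety of $Z_A$ of dimension less than $k-4$.

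If $\mathbf x\in M$, its polynomial $f$ is therefore of one of the types in Proposition \ref{prop:strata}. If $f$ has at most one multiple root, then $\Gamma_A(f)\to\Gamma_{\wh A}(f)$ is an isomorphism by versality. Suppose that $f$ has $m\geq2$ double roots. A small disk in $\C^A$ that meets each branch once generates both local groups, so the map is surjective. The winding numbers around the $m$ branches are defined on $\Gamma_{\wh A}(f)$, and they identify the abelianization of $\Gamma_A(f)$ with $\Z^m$. So the kernel lies in the commutator subgroup, which has trivial image in $G_A$ by Theorem \ref{thm:commute}.

Now let $\mathbf x$ be a boundary point. A general hyperplane contains no coordinate point, so the only possible breaks are $a'$ and $a''$. If all limit polynomials are square-free, then $D=\{t_1\cdots t_r=0\}$ near $\mathbf x$, and both local groups are $\Z^r$. This covers the case of two breaks, because the corresponding stratum of $Z_A$ has dimension $k-4$.

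By the symmetry $z\mapsto1/z$, it remains to treat a single break $a''$. Put $e=e_\infty$. The outer limit polynomial is a binomial. The inner one is $Q(z^e)$, where $Q$ has the support $(A\setminus\{d\})/e$. The stratum has dimension $k-3$. By Proposition \ref{prop:strata} applied to $Q$, we may assume that $Q$ has one double root $y^e$ and no other multiple root.

Near $\mathbf x$, consider the polynomial
\[
 f=\prod_{i\in S_0}(z-y_i)\prod_{i\in S_1}(1-tz/y_i).
\]
On $Z_{\wh A}$ it has the form $\tilde Q(z^e)\pm t^{d-a''}z^d$. For $\zeta^e=1$ let $v_\zeta$ be its critical value near $\zeta y$. Then $D$ is given by $t\prod_\zeta v_\zeta=0$.

Let $v(\tilde Q,c)$ be the critical value of $\tilde Q(z^e)+cz^d$ near $y$. We have $v_\zeta=v(\tilde Q,\pm\zeta^dt^{d-a''})$, and $\partial v/\partial c\ne0$. Since $\gcd(d,e)=1$, every difference $v_\zeta-v_{\zeta'}$ is a unit times $t^{d-a''}$. Moreover, we can replace the coordinate $\tilde c_{a'}$ by $v_1$. Forgetting $v_1$ then exhibits both local complements as bundles with the same fiber, a disk with $e$ punctures. Both bases retract onto the punctured $t$-disk. Hence the inclusion is a homotopy equivalence.
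\end{proof}

\begin{thm}\label{thm:main}
Let $\#A\ge5$. The inclusion $\cC_A\subseteq\cC_{\wh A}$ induces an isomorphism $G_A\cong G_{\wh A}$. The braid monodromy $\mu_A\colon G_A\to B_d^*$ is an isomorphism if and only if $e_0=e_\infty=1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:onto}, the first assertion follows if $G_A\to G_{\wh A}$ is injective. Its kernel consists of loops that do not permute the roots. So it suffices to show that $\pi_1(Z_A^\circ)\to\pi_1(Z_{\wh A}^\circ)$ is injective.

As in the Lefschetz theorems for coverings, we extend the universal covering of $Z_A^\circ$ to a neighborhood of $P$. Triangulate $Z_{\wh A}$ so that $Z_A$, $P$ and $D\cap Z_{\wh A}$ are full subcomplexes. Let $\cN$ be the union of the open stars of the vertices of $P$. Every nonempty intersection $W$ of such stars is the star of a simplex of $P$, so Lemma \ref{lem:localpair} applies to it.

View the universal covering as a principal $\pi_1(Z_A^\circ)$-bundle. By the lemma, its restriction to $W\cap Z_A^\circ$ extends to $W^\circ$. By surjectivity, every isomorphism between the restrictions of two bundles on $W^\circ$ extends uniquely. The local extensions therefore glue to a bundle on $\cN^\circ$. Consequently, a loop in $P^\circ$ that is contractible in $\cN^\circ$ is contractible in $Z_A^\circ$.

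Take an element of the kernel and represent it by a loop $\gamma$ in $P^\circ$. For $b\in\wh A\setminus A$, let $H_b$ be the hyperplane $c_b=0$. Then $P$ is cut out of $Z_{\wh A}$ by the $H_b$ with $b\in\wh A\setminus\{0,a',a'',d\}$, and the intersection is transversal along $P^\circ$. Replace these hyperplanes successively by general nearby ones, and call the resulting surface $P'$.

If the perturbation is small, then $P'\subseteq\cN$ by compactness. By transversality, $\gamma$ is freely homotopic in $\cN^\circ$ to a loop $\gamma'$ in $P'^\circ$. Theorem \ref{thm:GM} gives $\pi_1(P'^\circ)\cong\pi_1(Z_{\wh A}^\circ)$, so $\gamma'$ is contractible in $P'^\circ$. Hence $\gamma$ is contractible in $\cN^\circ$, and thus in $Z_A^\circ$. This proves the first assertion.

If $e_0=e_\infty=1$, then $\wh A=\{0,\dots,d\}$, and $\mu_A$ is an isomorphism. Conversely, assume by symmetry that $e=e_\infty\ge2$, and fix $\zeta\neq1$ with $\zeta^e=1$. For $f\in\cC_A$ we have
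\[
 f(\zeta z)-f(z)=c_d(\zeta^d-1)z^d .
\]
Hence $z_j-\zeta z_i$ has no zero on the ordered covering of $\cC_A$.

Choose $Q$ with support $(A\setminus\{d\})/e$ whose only multiple root is a double root $y^e$, and consider $f=Q(z^e)+\eps^2(z^d+\gamma)$. For $\omega^e=1$ we have
\[
 \eps^{-2}f(\omega y\exp(\eps x))=\kappa x^2+\gamma+\omega^dy^d+O(\eps),\qquad\kappa\ne0.
\]
Small loops of $\gamma$ around $-y^d$ and $-\zeta^dy^d$ give half twists with disjoint supports. So their commutator lies in $\ker\mu_A$.

Let $x_1$ and $x_\zeta$ be roots of the limiting quadrics for $\omega=1$ and $\omega=\zeta$. They lie on the conic $\kappa(x_1^2-x_\zeta^2)=(\zeta^d-1)y^d$, which $x_\zeta-x_1$ identifies with $\C^*$. This conic is a $(\Z/2)^2$-covering of the $\gamma$-line, and the commutator lifts to a generator of its fundamental group. For the corresponding roots of $f$, the function $z_j-\zeta z_i\approx\eps\zeta y(x_\zeta-x_1)$ therefore has winding number $\pm1$. So the commutator has infinite order in $G_A$.
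\end{proof}

\begin{exa}\label{exa:four}
For $A=\{0,2,3,6\}$ we have $e_0=e_\infty=1$, but $\mu_A$ is not injective.

The polynomial $1+pz^2+qz^3+z^6$ has a multiple root when $-p$ is one of the six values $3z^{-2}(1-y^2)$, where $y=z^3$ and $4y^2+qy=2$. Comparing their cubes shows that these values collide only for $q=0,\pm2,\pm4\sqrt2\,i$. At $q=0$ they form three pairs $\alpha_j,\beta_j$, $j\in\Z/3$, on the rays of argument $2\pi j/3$. For real $q\in[-2,2]$ they stay on these rays. The $\alpha_j$ meet at the origin for $q=-2$, and the $\beta_j$ do so for $q=2$.

For imaginary $q$, write $y=e^{i\phi}/\sqrt2$ with $|\phi|\le\pi/2$. The argument of $\alpha_0$ is $-2\phi/3+\arg(1-e^{2i\phi}/2)$, which decreases monotonically from $\pi/3$ to $-\pi/3$. The value $\beta_0$ is its complex conjugate. So $\alpha_j$ meets $\beta_{j\pm1}$ in cusps.

By the Zariski--van Kampen theorem, $\pi_1(Y_A)$ is generated by the straight lassos $\alpha_j,\beta_j$ from the origin, with the following defining relations. The elements $\alpha_j$ and $\beta_j$ commute. The elements $\alpha_j$ and $\beta_{j\pm1}$ satisfy the braid relation. The product $\alpha_0\alpha_1\alpha_2$ commutes with each $\alpha_j$, and $\beta_0\beta_1\beta_2$ with each $\beta_j$.

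Take the four-dimensional space spanned by $v_j,w_j$ with $\sum v_j=\sum w_j=0$, and the skew form
\[
 \langle v_j,v_{j+1}\rangle=\langle w_j,w_{j+1}\rangle=-2,\qquad
 \langle v_j,w_j\rangle=0,\qquad \langle v_j,w_{j\pm1}\rangle=\pm1 .
\]
Send $\alpha_j$ to the transvection $x\mapsto x+\langle x,v_j\rangle v_j$, and $\beta_j$ to the one given by $w_j$. Each triple product acts by $-1$ on the plane of its three vectors and trivially on the orthogonal complement. So all relations hold. The images of $\alpha_0$ and $\alpha_1$ do not commute, although their braids are half twists with disjoint supports.
\end{exa}

\subsection{Asphericity}
The variety $\cC_A$ is smooth and affine of dimension $k-1$. It therefore has the homotopy type of a complex of dimension at most $k-1$. Hence it cannot be aspherical if $G_A$ contains $\Z^k$.

\begin{prop}\label{prop:negative}
The group $G_A$ contains $\Z^k$ in each of the following cases:
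\begin{enumerate}
\item $k\ge5$ and $A\ne\wh A$;
\item $k\ge6$, $A=\wh A$, and $e_0,e_\infty\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For large $C$, consider the polynomials in $\C^{\wh A}$ with $|c_a|=\exp(-Ca^2)$ for all $a\in\wh A$. Their roots are simple and close to the roots of the binomials formed by consecutive terms. These polynomials form a torus of dimension $\#\wh A-1\ge k$ in $\cC_{\wh A}$. The winding numbers of the roots around the origin show that its fundamental group injects into $G_{\wh A}$. Now apply Theorem \ref{thm:main}.

(2) Put $N=e_0e_\infty$. The interior exponents are $r,r+N,\dots,r+(k-3)N$ for some $r$. The map $\zeta\mapsto(\zeta^{-r},\zeta^{d-r})$ identifies the $N$-th roots of unity with the pairs consisting of an $e_0$-th and an $e_\infty$-th root of unity. Put
\[
 s_\zeta=\alpha\zeta^{-r}+\beta\zeta^{d-r}.
\]
Fix a primitive $N$-th root of unity $\omega$, and choose $\alpha,\beta\in\C^*$ with $s_\omega=s_1$. This common value is nonzero, because $\omega^{-r}\ne\omega^{d-r}$. Two distinct circles meet in at most two points, so no third $s_\zeta$ has this value.

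Let $g(x)=x^3+\gamma_2x+\gamma_1$ and $\Pi(w)=\prod_{j=1}^{k-6}(1-w/\rho_j)$ with $|\rho_j|=j+1$. Consider
\[
 f=\eps^3\Bigl(\Pi(1)(\alpha+\beta z^d)+z^r\,\Pi(z^N)\,g\bigl((z^N-1)/\eps\bigr)\Bigr)\in\C^A .
\]
As $\eps\to0$, the three roots near an $N$-th root of unity $\zeta$ are governed by the cubic $g+s_\zeta$. All other roots are simple: $r$ of them tend to $0$, some tend to infinity, and the rest tend to the roots of $\Pi(z^N)$.

Keep $\beta$ fixed, and vary $(\gamma_2,\gamma_1,\alpha)$ near the point where $\gamma_2=0$ and $\gamma_1=-s_1=-s_\omega$. Then $\gamma_2$, $\beta_1=\gamma_1+s_1$ and $\beta_2=\gamma_1+s_\omega$ are local coordinates. All the cubics are square-free on the set
\[
 \Omega'=\{4\gamma_2^3+27\beta_1^2\ne0,\ \ 4\gamma_2^3+27\beta_2^2\ne0\}.
\]
Projecting to $\gamma_2$ shows that $\pi_1(\Omega')=B_3\times B_3$. Indeed, the general fiber is a product of two twice punctured disks, and the monodromy around $\gamma_2=0$ imposes the braid relation on each factor.

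Now pass to $f(\tau z)$, and let $\eps,\tau,\rho_1,\dots,\rho_{k-6}$ run over circles. We obtain a homomorphism $B_3\times B_3\times\Z^{k-4}\to G_A$. In each $B_3$ take the subgroup $\Z^2$ generated by the square of a half twist and by the full twist. The resulting group $\Z^k$ injects. To see this, pass to a power that does not permute the roots. The winding numbers around the origin of the roots near $1$, near $\rho_j^{1/N}$ and near $0$ detect the factor $\Z^{k-4}$. The winding numbers of the differences of the roots near $1$ and near $\omega$ then detect $\Z^4$.
\end{proof}

For the positive direction we realize $Y_A$ as a fixed locus, an idea taken from Bessis \cite{Bessis}. The ambient space consists of polynomials whose critical values avoid a finite set. Calegari \cite{Calegari} conjectured that such spaces are aspherical. We need an equivariant metric statement for one special set, and we prove it with the cell structures of Dougherty and McCammond \cite{DM} and Theorem \ref{thm:inj}.

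\begin{prop}\label{prop:positive}
If $A$ has the form \eqref{eq:class} with $\gcd(e,d)=1$, then $\cC_A$ is aspherical.
\end{prop}

\begin{proof}
The case $e=1$ is classical, so let $e\ge2$. For $K\subseteq\C$, let $\cP_n(K)$ be the space of monic polynomials of degree $n$ with no term $z^{n-1}$ whose critical values lie in $K$. Let $U_e$ be the group of $e$-th roots of unity. It acts on $\cP_d(\C\setminus U_e)$ by $g\mapsto\zeta^{-d}g(\zeta z)$. A polynomial $g$ is fixed if and only if its exponents lie in $A\setminus\{0\}$, and then its critical values are invariant under $U_e$. So $g\mapsto g-1$ identifies the fixed locus with $Y_A$. It suffices to show that this locus is aspherical.

\smallskip
\emph{Step 1: a compact retract.}
Let $\Theta$ be the graph formed by the circle of radius two and the $e$ radii that bisect the gaps in $U_e$. Radial projection from the points of $U_e$ and from infinity gives an equivariant deformation retraction of $\C\setminus U_e$ onto $\Theta$. It is injective before its final time.

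The Lyashko--Looijenga map sends a polynomial to the multiset of its critical values. It is finite, and it is a covering over each stratum of constant multiplicities \cite{DM}. Hence the deformation lifts uniquely. The lift is continuous, because finiteness makes the lifted paths equicontinuous. So $\cP_d(\C\setminus U_e)$ retracts equivariantly onto the compact connected space $\mathcal X=\cP_d(\Theta)$.

Give each edge of $\Theta$ length one. Give $\mathcal X$ the length metric in which the speed of a path is the largest speed of a critical value. This metric is invariant under $U_e$.

\smallskip
\emph{Step 2: the local model.}
Near any polynomial, $\cP_d(\C)$ is the product of the versal deformations of its critical points. Therefore $\mathcal X$ is locally isometric to an $\ell^\infty$-product of spaces $\cP_n(T)$, where $T\subset\C$ is a star with $\nu$ legs of equal length. After rescaling, the legs have length one.

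Let $\delta=(1\,2\cdots n)$. Write $w\le w'$ if the permutation $w$ is a prefix of a shortest factorization of $w'$ into transpositions. The interval $NC=[1,\delta]$ is the lattice of noncrossing partitions. The map $w\mapsto w^*=w^{-1}\delta$ is an order-reversing bijection of $NC$, and $w'\le w^*$ implies $ww'=w\vee w'$; see \cite{Armstrong}. Define
\[
 L=\{(w_1,\dots,w_\nu)\in NC^\nu:\ w_j\le w_i^*\ \text{ for all } i<j\},
\]
ordered componentwise. By induction on $\nu$, a tuple lies in $L$ exactly when $w_1\cdots w_\nu$ is a length-additive product that lies in $NC$. Hence all maximal chains of $L$ have length $n-1$.

The poset $L$ is a lower ideal in the lattice $NC^\nu$, so it is a meet-semilattice. It is also flag. Indeed, $(w\vee w')^*=w^*\wedge w'^*$, so the defining inequalities hold for the join of three tuples as soon as they hold for the pairwise joins.

For $g\in\cP_n(T)$ and $0<t\le1$, let $w_i(t)$ be the monodromy of $g$ around the part of the $i$-th leg at distance at least $t$ from the center. Here the sheets are labeled at infinity, and the loops come from infinity in the order of the legs. By the Riemann--Hurwitz formula, $(w_1(t),\dots,w_\nu(t))$ is a nonincreasing step function with values in $L$. By Riemann's existence theorem, each such step function, up to its values at the jumps, arises from exactly one $g$.

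The lengths of the steps are barycentric coordinates on $|L|$, and the positions of the jumps are the orthoscheme coordinates. Thus $\cP_n(T)$ is isometric to $|L|$ with the $\ell^\infty$ orthoscheme metric. For a single leg this is the identification in \cite{DM}.

\smallskip
\emph{Step 3: the fixed locus.}
By Theorem \ref{thm:inj}(1) and compactness, all sufficiently small closed balls in $\mathcal X$ are injective. By part (2), the universal covering $\widetilde{\mathcal X}$ is injective. Lift the action of $U_e$ so that it fixes a point of $\widetilde{\mathcal X}$. By part (3), the fixed set of the lifted action is contractible. It covers the fixed set in $\mathcal X$, which is a deformation retract of the connected space $Y_A$. Hence $Y_A$ is aspherical.
\end{proof}

\begin{thm}\label{thm:aspherical}
Let $\#A\ge6$. Then $\cC_A$ is aspherical if and only if $A$ or $d-A$ has the form \eqref{eq:class}. The same holds for $\#A=5$, except possibly when $A=\wh A$ and $e_0,e_\infty\ge2$.
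\end{thm}

\begin{proof}
The sets \eqref{eq:class} are the saturated supports with $e_\infty=1$. The substitution $z\mapsto1/z$ identifies $\cC_A$ with $\cC_{d-A}$ and exchanges $e_0$ and $e_\infty$. Now apply Propositions \ref{prop:negative} and \ref{prop:positive}.
\end{proof}

\section{Final Remarks}\label{sec:final}

Three parts of Libgober's problem remain open. First, we have no general answer for quadrinomials. Example \ref{exa:four} shows that $d$, $e_0$ and $e_\infty$ do not suffice there to decide whether $\mu_A$ is injective. Second, we have not decided asphericity for the five-term supports excluded in Theorem \ref{thm:aspherical}. Third, when $e_0e_\infty>1$, Theorem \ref{thm:main} reduces $G_A$ to the group of the saturated support but does not give a presentation of it. If one of $e_0,e_\infty$ equals one, the proof of Proposition \ref{prop:positive} provides an explicit compact classifying space for $\pi_1(Y_{\wh A})$.

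Our results concern collisions of roots. The finer ``norm discriminant'' proposed in \cite{TdW}, which records coincidences of their norms, is not treated here.

\end{document}
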